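\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{main}{Main Theorem}
\newtheorem*{mres}{Main Result}
\newtheorem*{lift}{Lifting Theorem}
\newtheorem*{recode}{Recoding Theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\init}{\mathrm{in}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Affine Root Counts over Local Function Fields]{Affine Root Counts over
Local Function Fields Exceed Every Khovanskii-Type Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khovanskii bounded the number of nondegenerate positive roots of a real
polynomial system with $t$ monomials by $2^{O(t^2)}$. Over $\F_q((T))$, Poonen
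proved the sharp bound $q^{t-1}$ in one variable. We show that for systems over
$\F_q((T))$ there is no bound of the form $2^{\mathrm{poly}(t)}$. For every $q$,
a system with $t$ monomials can have $q^N$ nondegenerate roots, where
$N\geq t^{(1/8-o(1))\log_2 t}$. A similar statement holds for systems of
trinomials.

Our systems are additive, and we also bound the number of roots of all such
systems by a doubly exponential function. The main tools are a criterion for
lifting roots of initial forms without enlarging the residue field, and a
recursive construction of systems with superpolynomially many tropical roots.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
We study how many roots a sparse polynomial system can have over a local field
of positive characteristic. Over an algebraically closed field, the largest
number of isolated roots with a given monomial structure is expressed by mixed
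volumes. This is due to Bernshtein \cite{bernie} for the torus, and Rojas
\cite{toric} gave formulae for affine space in every characteristic. These counts
grow with the exponents. The basic principle of fewnomial theory is that, over
a local field, the number of nondegenerate roots of a given phase is instead
controlled by the {\em number} of monomials.

We first fix some notation. Throughout, $q$ is a power of a prime $p$, and
$K:=\F_q((T))$ carries its usual valuation $v$. An {\em $n\times n$ system} is
an $n$-tuple $F$ of polynomials in $x_1,\ldots,x_n$. It {\em has $t$ monomials}
if the union of its $n$ supports has $t$ elements. A root is {\em nondegenerate}
if the Jacobian matrix of $F$ is invertible there. A point of $(K^*)^n$ has {\em
phase $1$} if each coordinate has leading coefficient $1$. This is the analogue
of positivity used in \cite{pr}. We write $[a..b]$ for $\{a,a+1,\ldots,b\}$.

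Over the reals, Khovanskii \cite{kho} proved that an $n\times n$ system with $t$
monomials has at most $2^{\binom{t-1}{2}}(n+1)^{t-1}$ nondegenerate positive
roots. Bihan and Sottile \cite{bs} sharpened this. Over a fixed $p$-adic field,
Lenstra \cite{lenstra} gave a bound for $n=1$, and Rojas \cite{amd} gave a bound
of the form $2^{O(t\log t)}$ for all $n$. Over $K$, Poonen \cite{poonen} proved
that a univariate polynomial with $t$ terms has at most $q^{t-1}$ roots, and that
this is sharp. Avenda\~no and Ibrahim \cite{ai} proved a singly exponential bound
for the special systems they call regular. For general systems over $K$,
Phillipson and Rojas \cite{pr} recorded that even the existence of a bound
was unknown, and they gave examples with exponentially many roots.

All of this suggests a bound for $K$ like the ones in characteristic zero, with a
polynomial in $t$ in the exponent. No such bound exists.

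\begin{mres}
For every $q$, polynomial systems over $\F_q((T))$ with $t$ monomials can have
more than $2^{t^A}$ nondegenerate roots of phase $1$, for every constant $A$ and
all sufficiently large $t$. This remains true when each polynomial has at most
three terms.
\end{mres}

As far as we know, no family with more than $2^{O(t)}$ such roots was previously
known over any fixed local field. Precise statements appear in section
\ref{sec:sum}, and section \ref{sec:examples} illustrates them. Section
\ref{sec:back} collects background. Section \ref{sec:tools} proves our two tools,
the Lifting Theorem and the Recoding Theorem, and section \ref{sec:proofs}
deduces the main results.

\section{Summary of the Main Results}
\label{sec:sum}
Poonen's extremal polynomials are additive, and so are our systems.

\begin{dfn}
An $n\times n$ system is {\em additive} if all its monomials have the form
$x_i^{q^j}$ with $j\geq0$. Its Jacobian matrix is then constant, and we call the
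system {\em separable} if this matrix is invertible.
\end{dfn}
\noindent
The roots of a separable additive system are all nondegenerate. They are
therefore finite in number, and they form a vector space over $\F_q$.

\subsection{Lower Bounds}
\begin{main}
\label{main:local}
Let $m\geq1$ and $d\geq2$ be integers, and let $n\geq 4^{m+1}md$. There is a
separable additive $n\times n$ system over $K$, with at most $3n$ monomials and
at most $d+2$ terms in each polynomial, that has at least $q^{d^m}$ roots in
$K^n$. In particular, as $n\to\infty$ one obtains at least $q^N$ roots, where
\[ N= n^{(1/8-o(1))\log_2 n}. \]
\end{main}

These systems have a root at the origin, but nothing depends on allowing zero
coordinates.

\begin{cor}
\label{cor:phase}
As $n\to\infty$, there are $n\times n$ systems over $K$ with at least $q^N$
nondegenerate roots of phase $1$ in each of the following cases:
\begin{enumerate}
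\item the system has at most $3n+1$ monomials, and $N=n^{(1/8-o(1))\log_2n}$;
\item each polynomial has at most three terms, and $N=n^{(1/16-o(1))\log_2n}$.
\end{enumerate}
\end{cor}
\noindent
For comparison, a regular system of $n$ trinomials has at most $(3(q-1))^n$ roots
in $(K^*)^n$ \cite{ai}.

A much simpler construction gives a quadratic exponent, even over a global field.

\begin{main}
\label{main:global}
For all $n,e\geq1$ there is a separable additive $n\times n$ system over
$\F_q[T]$, with at most $e+2n-2$ monomials, that has $q^{ne-1}$ roots in
$\F_q[T]^n$. In particular, for $t=4n-2$, a system with at most $t$ monomials can
have $q^{(t+2)^2/8-1}$ nondegenerate roots over $\F_q(T)$.
\end{main}

\begin{rem}
The case $n=1$ of Main Theorem \ref{main:global} is Poonen's example. The general
case applies the splitting of Paterson and Stockmeyer \cite{ps} to it, so that
every coefficient is used to prescribe an independent root. Main Theorem
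\ref{main:local} cannot be explained in this way: its systems have $O(n^2)$
coefficients and superpolynomially many independent roots.
\end{rem}

\subsection{An Upper Bound for Additive Systems}
There is a limit to how far such examples can go.

\begin{main}
\label{main:upper}
A separable additive system over $K$ with $k\geq1$ nonlinear monomials has at
most $q^{k(4k^3)^k}$ roots with coordinates in $K$.
\end{main}

\begin{rem}
For additive systems with $t$ monomials, the largest dimension of the space of
roots thus lies between $2^{\Omega(\log^2t)}$ and $2^{O(t\log t)}$. We do not
close this gap. Nor do we prove an upper bound for systems with arbitrary
exponents. Our results show how large any such bound must be.
\end{rem}

\begin{rem}
The proof of Main Theorem \ref{main:local} is modelled on Carstensen's
$n^{\Omega(\log n)}$ lower bound for parametric shortest paths \cite{car}, in the
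form given by Mulmuley and Shah \cite{ms} and by Gajjar and Radhakrishnan
\cite{gr}. From these works we take the idea of a recursion on parallel lanes,
in which a bipartite layer shifts every lane by the next digit of a parameter.
Their theorems do not apply directly, because Frobenius maps multiply valuations,
whereas path lengths add. We overcome this by running equations backwards
(section \ref{sub:back}). We must also keep the roots rational (section
\ref{sub:obstruct}). For this we work in a maximally complete field with finite
residue field, a device that Poonen \cite{poonen} used for upper bounds.
\end{rem}

\section{Examples}
\label{sec:examples}

\subsection{Comparison with the Generic Affine Count}
Consider the system
\[ y-b_0x-b_1x^q-b_2x^{q^2}=0,\qquad y^{q^3}+c_0x+c_1x^q+c_2x^{q^2}=0, \]
which has five monomials. Eliminating $y$ gives an additive polynomial of degree
$q^5$. So the generic affine root count of \cite{toric} is $q^5$ for these
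supports. By Main Theorem \ref{main:global}, the coefficients can be chosen so
that all $q^5$ roots lie in $\F_q[T]^2$. A univariate polynomial with five terms
has at most $q^4$ roots in $K$.

\subsection{An Initial Form Whose Roots Do Not Lift}
\label{sub:obstruct}
Let $c:=T^{-q}-T^{-1}+1$ and $L(x):=(x^q-x)/c$, and put $P:=L^q-L$. The Newton
polygon of $P$ has two edges, corresponding to roots of valuations $-1$ and $0$.
Both initial forms vanish on $\F_q$, so one might expect $q^2$ roots in a
suitable totally ramified extension of $K$.

However, $P(x)=0$ means that $L(x)=\lambda$ for some $\lambda\in\F_q$. With
$u:=x-\lambda T^{-1}$ this becomes $u^q-u=\lambda$. For $\lambda\neq0$ there is no
solution in any valued field with residue field $\F_q$. Thus only $q$ roots occur,
because the expansion of a root at the first edge runs into the second edge. We
will avoid this obstruction by placing different roots in different cosets of
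$\Z[1/p]$ in $\Q$.

\subsection{Running an Equation Backwards}
\label{sub:back}
Suppose $u=x+T^\gamma x^{1/q}$ and $\rho=v(x)$. Barring cancellation,
$v(u)=\min\{\rho,\gamma+\rho/q\}$. Composing such maps and taking minima produces
only concave functions of $\rho$. But in a system of equations we may also impose
$u=y+T^{\gamma'}y^{1/q}$ and regard $y$ as the output. Then $v(y)=\rho$ when
$\rho$ is small, and $v(y)=\rho+q(\gamma-\gamma')$ when $\rho$ is large. We have
translated two intervals by different amounts, with slope $1$ on both. The
Recoding Theorem does this for $d^m$ intervals using $O(4^mmd)$ equations.

\section{Background and Terminology}
\label{sec:back}
Fix a power $\kappa>1$ of $q$, and put $\Gamma:=\Z[1/p]$.

\subsection{Hahn Series}
Let $\HH$ be the field of series $\sum_{\gamma\in\Q}a_\gamma T^\gamma$ with
coefficients in $\F_q$ and well-ordered support. It is a perfect valued field with
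residue field $\F_q$. It contains $K$, and also the perfect field
$k_0:=\bigcup_e\F_q(T^{1/p^e})$. The map $\varphi(x):=x^\kappa$ is an
$\F_q$-linear automorphism of $\HH$ and of $k_0$.

For $c\in\frac1{\kappa-1}\Z$, the coset $c+\Gamma$ is stable under multiplication
by $\kappa^{\pm1}$. Let $\HH_c$ be the space of series supported in this coset.
It is stable under $\varphi^{\pm1}$ and under multiplication by $k_0$. The
$\kappa-1$ cosets with $c=j/(\kappa-1)$ and $j\in[0..\kappa-2]$ are distinct,
since $\kappa-1$ is prime to $p$. Nonzero series supported in distinct cosets are
linearly independent over $\F_q$.

\subsection{Skew Polynomials and Initial Forms}
Following Ore \cite{ore}, let $\cR$ be the ring of finite sums
$P=\sum_{j\in\Z}a_j\varphi^j$ with $a_j\in k_0$, where
$\varphi a=a^\kappa\varphi$. It acts on each $\HH_c$.

The {\em span} of $P\neq0$ is the difference between its highest and lowest
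exponents. If the span of $B$ is at most that of $A$, then a suitable monomial
$C$ makes $A-BC$ zero or of smaller span than $A$. So the Euclidean algorithm is
available, and invertible column operations bring any matrix over $\cR$ to lower
triangular form.

\begin{dfn}
For $P=\sum a_j\varphi^j\neq0$ and $\rho\in\Q$, put
\[ \wh P(\rho):=\min_j\{v(a_j)+\kappa^j\rho\},\qquad
\init_\rho P:=\sum \bar a_jz^j\in\F_q[z^{\pm1}]. \]
Here the sum is over those $j$ attaining the minimum, and $\bar a_j$ is the leading
coefficient of $a_j$. We also put $\wh0:=+\infty$.
\end{dfn}
\noindent
For $P\neq0$, the function $\wh P$ is an increasing piecewise linear bijection of
$\Q$. Both it and its inverse preserve each coset $c+\Gamma$ above. Moreover,
$v(P(x))\geq\wh P(v(x))$ for all nonzero $x\in\HH$.

\begin{lemma}
\label{lemma:initial}
Let $\rho,\mu\in\Q$.
\begin{enumerate}
\item For nonzero $A,B\in\cR$ we have $\wh{AB}(\rho)=\wh A(\wh B(\rho))$ and
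$\init_\rho(AB)=(\init_{\wh B(\rho)}A)(\init_\rho B)$.
\item Suppose $P=\sum P_i$ with all $\wh P_i(\rho)\geq\mu$. Let $f$ be the sum of
$\init_\rho P_i$ over those $i$ with $\wh P_i(\rho)=\mu$. If $f\neq0$, then
$P\neq0$, $\wh P(\rho)=\mu$, and $\init_\rho P=f$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (2), the coefficient of $z^j$ in $f$ is the coefficient of
$T^{\mu-\kappa^j\rho}$ in the $j$th coefficient of $P$, and no lower power of $T$
occurs there. For (1), expand $AB$ into products
$(a\varphi^i)(b\varphi^j)=ab^{\kappa^i}\varphi^{i+j}$. Such a product has value
$v(a)+\kappa^i(v(b)+\kappa^j\rho)$ at $\rho$ and initial form
$\bar a\bar bz^{i+j}$. Now apply (2), using that $\F_q[z^{\pm1}]$ is a domain.
\end{proof}

\begin{dfn}
Let $M$ be an $n\times n$ matrix over $\cR$ with no zero row, and let $w\in\Q^n$.
Put $\mu_i:=\min_j\wh M_{ij}(w_j)$. The {\em initial matrix} $\init_wM$ has
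$(i,j)$ entry $\init_{w_j}M_{ij}$ if $\wh M_{ij}(w_j)=\mu_i$, and $0$ otherwise.
\end{dfn}

\section{From Tropical Roots to Rational Roots}
\label{sec:tools}

\subsection{Lifting within One Coset}
Section \ref{sub:obstruct} shows that a root of an initial form need not lift.
Nevertheless, it always forces some root to exist in the same coset.

\begin{lift}
Let $c\in\frac1{\kappa-1}\Z$ and $w\in(c+\Gamma)^n$, and let $M$ be an $n\times n$
matrix over $\cR$ with no zero row. Suppose that $\det(\init_wM)\neq0$, and that at
$z=1$ the last row of $\init_wM$ is a linear combination of the other rows. Then
$Mx=0$ has a nonzero solution in $\HH_c^n$.
\end{lift}
\begin{proof}
First let $n=1$, and write $P$ for $M$. The hypothesis says that
$(\init_\rho P)(1)=0$ for some $\rho\in c+\Gamma$. Any such $\rho$ is one of the
finitely many breakpoints of $\wh P$. Take the largest such $\rho$ in $c+\Gamma$.
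For all $a\in\F_q$ and $\sigma\in\Q$,
\begin{equation}
\label{eq:lead}
P(aT^\sigma)=a\cdot(\init_\sigma P)(1)\cdot T^{\wh P(\sigma)}
+\text{higher terms}.
\end{equation}
We claim that every $y\in\HH_c$ with $v(y)>\wh P(\rho)$ equals $P(x)$ for some
$x\in\HH_c$ with $v(x)>\rho$.

Construct partial sums $x_\alpha$ by transfinite recursion, starting from $x_0=0$.
If $y\neq P(x_\alpha)$, write $v(y-P(x_\alpha))=\wh P(\sigma_\alpha)$. Then
$\sigma_\alpha\in c+\Gamma$ and $\sigma_\alpha>\rho$, so
$(\init_{\sigma_\alpha}P)(1)\neq0$. By (\ref{eq:lead}), adding a suitable term
$aT^{\sigma_\alpha}$ to $x_\alpha$ cancels the leading term of the error. At a
limit ordinal $\lambda$, let $x_\lambda$ be the sum of all terms chosen so far.
For each $\alpha<\lambda$ we have $v(x_\lambda-x_{\alpha+1})>\sigma_\alpha$, and
hence $v(y-P(x_\lambda))>\wh P(\sigma_\alpha)$. The rational numbers
$\sigma_\alpha$ therefore increase strictly. So the process stops, which proves
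the claim.

By (\ref{eq:lead}), the claim applies to $y=P(T^\rho)$. Then $T^\rho-x$ is a
nonzero root of $P$ in $\HH_c$.

Now let $n$ be arbitrary. Choose $U\in\mathrm{GL}_n(\cR)$ with $MU$ lower
triangular, and let $(A_1,\ldots,A_n)$ be the last column of $U$. Then
\[ \sum_jM_{ij}A_j=0\quad(i<n),\qquad\text{and we put}\quad P:=\sum_jM_{nj}A_j. \]
Let $\rho$ be the largest of the numbers $\wh A_j^{-1}(w_j)$ with $A_j\neq0$. Then
$\rho\in c+\Gamma$, and $\wh A_j(\rho)\geq w_j$ for all $j$, with equality for
some $j$. Put $a_j:=\init_\rho A_j$ where equality holds, and $a_j:=0$ elsewhere.
The column vector $a$ is nonzero.

By part (1) of Lemma \ref{lemma:initial}, each $M_{ij}A_j$ has value at least
$\mu_i$ at $\rho$. The initial forms of those with value exactly $\mu_i$ sum to
the $i$th entry of $(\init_wM)a$. By part (2), the first $n-1$ entries of this
vector vanish. The last entry is nonzero, because $\det(\init_wM)\neq0$. Hence
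$P\neq0$, and $\init_\rho P$ is that last entry. The hypothesis on the rows now
gives $(\init_\rho P)(1)=0$.

By the case $n=1$, there is a nonzero $y\in\HH_c$ with $P(y)=0$. Since $U$ is
invertible, $x:=U(0,\ldots,0,y)^{\mathsf T}$ is a nonzero solution in $\HH_c^n$.
\end{proof}

\subsection{Networks}
It remains to find one small matrix to which the Lifting Theorem applies in many
cosets. This is a combinatorial problem about valuations. We let valuations lie,
for now, in the ring $\cA:=\Q[\delta]$, ordered so that $\delta$ is a positive
infinitesimal. Thus the sign of a nonzero element is the sign of its lowest
coefficient. Its {\em order} is the corresponding exponent of $\delta$.

\begin{dfn}
A {\em gate} is a formal equation in distinct variables, of one of the two forms
\[ y=\varphi^j(x)\quad(j\in\Z),\qquad\qquad
y=\sum_iT^{\gamma_i}x_i\quad(\gamma_i\in\Gamma[\delta]). \]
A {\em weighting} $w$ assigns an element of $\cA$ to each variable. It is {\em
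tight} for a gate of the first kind if $w(y)=\kappa^jw(x)$. It is tight for a gate
of the second kind if $\min_i\{\gamma_i+w(x_i)\}$ is attained at exactly one $i$
and equals $w(y)$.

If $w$ is tight for a set of gates, its {\em graph} has the variables as vertices
and one edge for each gate. The edge is $x\to y$ with label $j$ for the first
kind. It is $x_i\to y$ with label $0$ for the second kind, where $i$ attains the
minimum. The {\em gain} of a path is the sum of its labels, with a minus sign for
each edge traversed backwards.
\end{dfn}

\begin{dfn}
A {\em network of width $B$} is a finite set of variables and gates, together with
a list of $B$ {\em input} variables and a list of $B$ {\em output} variables, both
indexed by $b\in[0..B-1]$. It {\em carries} $(\alpha_b)\in\cA^B$ to
$(\beta_b)\in\cA^B$ if there is a weighting, tight for every gate, such that:
\begin{enumerate}
\item input $b$ has weight $\alpha_b$ and output $b$ has weight $\beta_b$;
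\item the graph is a forest of exactly $B$ trees, and the $b$th tree contains input
$b$ and output $b$.
\end{enumerate}
We call the $b$th tree {\em lane $b$}. Its {\em gain} is that of the path from its
input to its output.
\end{dfn}
\noindent
This definition is symmetric in inputs and outputs. Exchanging the two lists
gives the {\em reversed} network, which carries $(\beta_b)$ to $(\alpha_b)$ with
opposite gains. We can also {\em concatenate} two disjoint networks of equal width
by identifying the outputs of the first with the inputs of the second. If the
first carries $(\alpha_b)$ to $(\beta_b)$ and the second carries $(\beta_b)$ to
$(\beta'_b)$, then the concatenation carries $(\alpha_b)$ to $(\beta'_b)$, and the
gains add.

\subsection{Recoding Digits}
Fix $d\geq2$. We encode a string of $m$ digits $s\in[0..d-1]^m$ in a single
weight, using a separate scale for each digit.

\begin{dfn}
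An {\em $m$-code} is a function $f(s)=c_1s_1+\cdots+c_ms_m$, where each
$c_i\in\Gamma[\delta]$ is positive of order $i$. The only $0$-code is $0$.
\end{dfn}

\begin{recode}
Let $m\geq0$ and $B\geq1$, and let $f_b$ and $g_b$ be $m$-codes for
$b\in[0..B-1]$. There is a network of width $B$ with the following properties.
\begin{enumerate}
\item It has at most $\frac83(4^m-1)(B+md)$ gates, and no sum in a gate has more
than $d$ terms.
\item For every $s\in[0..d-1]^m$ and all $\eps_b\in\delta^{m+1}\cA$, it carries
$(f_b(s)+\eps_b)$ to $(g_b(s)+\eps_b)$ with all gains zero.
\end{enumerate}
\end{recode}
\begin{proof}
We use induction on $m$. For $m=0$, take no gates and let the outputs be the
inputs.

Let $m\geq1$, and write $s=(s',r)$, where $r$ is the last digit. Fix a power
$G=\kappa^\ell>1$ such that the lowest coefficient of the $m$th coefficient of
every $f_b$ and $g_b$ lies strictly between $1/G$ and $G$. Put $B':=B+d-1$. For
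$b\in[0..B-1]$ and $c\in[0..B'-1]$, define
\[ h(s'):=\sum_{i=1}^{m-1}\delta^is_i,\qquad
Y_c(r):=\delta^m\sum_{i=0}^{r-1}G^{2(c-i)},\qquad
Z_b(r):=\delta^m\sum_{i=0}^{r-1}G^{-2b-4i-1}. \]
We will build a network $H(f)$ of width $B$ such that, for all $s$ and $\eps_b$,
\begin{equation}
\label{eq:half}
H(f)\text{ carries }(f_b(s)+\eps_b)\text{ to }
\bigl(h(s')+Z_b(r)+G^{1-2b-4r}\eps_b\bigr),
\end{equation}
with gain $\ell(1-2b-4r)$ in lane $b$. These output weights and gains do not
involve $f$. So $H(f)$ followed by the reverse of $H(g)$ will satisfy (2).

Write $f_b(s)=f'_b(s')+c_br$, and put $a_b:=G^{2b+1}c_b$. The coefficient of
$\delta^m$ in $a_b$ lies strictly between $G^{2b}$ and $G^{2b+2}$. The network
$H(f)$ has four stages. Its gates do not depend on $s$ or on the $\eps_b$.

\smallskip\noindent
{\bf (i) Equalize the earlier digits.} Apply the gate $\varphi^{\ell(2b+1)}$ to
input $b$. Follow this by the network of width $B$, given by induction, that
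changes the $(m-1)$-codes $G^{2b+1}f'_b$ to $h$. The rest of each weight lies in
$\delta^m\cA$, so it passes through unchanged. Call the outputs $x_b$. Then
\[ w(x_b)=h(s')+a_br+G^{2b+1}\eps_b. \]

\smallskip\noindent
{\bf (ii) Shift the lanes by $r$.} For each $c\in[0..B'-1]$, add the gate
\[ y_c=\sum_{r'}T^{\,Y_c(r')-a_{c-r'}r'}\,x_{c-r'}. \]
The sum is over the nonempty interval of those $r'\in[0..d-1]$ with
$c-r'\in[0..B-1]$. With $b=c-r'$, the term indexed by $r'$ has weight
\[ h(s')+Y_c(r)+e_c(r')+G^{2b+1}\eps_b,\qquad
e_c(r'):=a_b(r-r')-\bigl(Y_c(r)-Y_c(r')\bigr). \]
The difference $a_b-\delta^mG^{2(c-i)}$ has order $m$. It is positive if
$i\geq r'$, since then $c-i\leq b$. It is negative if $i<r'$, since then
$c-i\geq b+1$. Hence
\[ e_c(r')=\sum_{\min(r,r')\leq i<\max(r,r')}
\bigl|a_{c-r'}-\delta^mG^{2(c-i)}\bigr|. \]
Moving $r'$ one step further from $r$ adds a summand of order $m$. It also
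increases the existing summands, because $a_b$ increases with $b$. So the term of
least weight is unique: it is indexed by the admissible $r'$ nearest to $r$. Give
$y_c$ this weight, and write
\[ w(y_c)=h(s')+Y_c(r)+\eta_c. \]
If $c=b+r$ with $b\in[0..B-1]$, then $y_c$ is joined to $x_b$, and
$\eta_c=G^{2b+1}\eps_b$. For every other $c$, the element $\eta_c$ is positive of
order $m$.

\smallskip\noindent
{\bf (iii) Rescale the last digit.} Apply the gate $\varphi^{-4\ell c}$ to $y_c$.
Follow this by the network of width $B'$, given by induction, that changes the
$(m-1)$-codes $G^{-4c}h$ to $h$. Call the outputs $y'_c$. Since
$Y_c(r)+\eta_c\in\delta^m\cA$, we get
\[ w(y'_c)=h(s')+G^{-4c}\bigl(Y_c(r)+\eta_c\bigr). \]

\smallskip\noindent
{\bf (iv) Shift the lanes back.} The outputs $u_b$ of $H(f)$ are given by the gates
\[ u_b=\sum_{r'=0}^{d-1}T^{\,Z_b(r')-G^{-4(b+r')}Y_{b+r'}(r')}\,y'_{b+r'}. \]
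With $c=b+r'$, the term indexed by $r'$ has weight
$h(s')+Z_b(r)+e'+G^{-4c}\eta_c$, where
\[ e':=G^{-4c}\bigl(Y_c(r)-Y_c(r')\bigr)-\bigl(Z_b(r)-Z_b(r')\bigr). \]
From $i$ to $i+1$, the function $G^{-4c}Y_c$ increases by $\delta^mG^{-2c-2i}$,
and $Z_b$ increases by $\delta^mG^{-2b-4i-1}$. The first increment is the larger
when $i\geq r'$, and the smaller when $i<r'$. So $e'=0$ for $r'=r$, and otherwise
$e'$ is positive of order $m$. Each $\eta_c$ is either positive or in
$\delta^{m+1}\cA$, and $\eta_{b+r}$ is in $\delta^{m+1}\cA$. Thus $r'=r$ gives the
unique term of least weight, and
\[ w(u_b)=h(s')+Z_b(r)+G^{-4(b+r)}G^{2b+1}\eps_b. \]

\smallskip
Now consider the graph. Stage (i) gives $B$ trees. Each of the $B'$ trees of stage
(iii) is attached to one of these by a single edge, in stage (ii). Stage (iv)
attaches each $u_b$ by a single edge to $y'_{b+r}$, which lies in the tree of
$x_b$. So the graph is a forest of the required form, and lane $b$ has gain
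$\ell(2b+1)-4\ell(b+r)$. This proves (\ref{eq:half}).

Finally, put $W:=B+md$. The network $H(f)$ consists of two networks from the
induction, each with at most $\frac83(4^{m-1}-1)W$ gates, and of $2B+2B'\leq4W$
further gates. The same holds for $H(g)$. The total is at most
$\frac{32}3(4^{m-1}-1)W+8W=\frac83(4^m-1)W$.
\end{proof}

\section{Proofs of the Main Results}
\label{sec:proofs}

\subsection{Closing the Loop}
We join the output of a network of width $1$ to its input through one Frobenius
gate. Each digit string then yields a root.

\begin{proof}[Proof of Main Theorem \ref{main:local}]
Choose $\kappa>d^m$. For $s\in[0..d-1]^m$, put
\[ j(s):=\sum_{i=1}^md^{i-1}s_i,\qquad f(s):=\sum_{i=1}^m\delta^is_i,\qquad
g(s):=\kappa f(s)+\delta^{m+1}j(s). \]
Both $f$ and $g$ are $m$-codes. Take the network of width $1$ that the Recoding
Theorem provides for them, with input $x$ and output $y$. It has one more variable
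than it has gates, since its graph is a tree. Add the gate $y=\varphi(x)$. We now
have $n_0$ gates in $n_0$ variables, where
\[ n_0\leq\tfrac83(4^m-1)(md+1)+1\leq4^{m+1}md. \]

{\em Step 1: the weightings.} Put $\eps(s):=\delta^{m+1}j(s)/(\kappa-1)$. Then
\[ g(s)+\eps(s)=\kappa\bigl(f(s)+\eps(s)\bigr). \]
So the weighting $w_s$ that carries $f(s)+\eps(s)$ to $g(s)+\eps(s)$ is tight for
the added gate as well.

The tightness of all $d^m$ weightings amounts to finitely many equalities and
strict inequalities in $\cA$. These remain true when we substitute
$\delta=\kappa^{-\nu}$ for a large integer $\nu$. After this substitution the
gates are equations $Mx=0$, for a matrix $M$ over $\cR$. We list the added gate
last.

Since $\delta^{m+1}-1\in(\kappa-1)\Gamma$, the input weight of $w_s$ lies in
$c_s+\Gamma$, where $c_s:=j(s)/(\kappa-1)$. Moving along an edge of the graph
multiplies the weight by a power of $\kappa$ or adds an element of $\Gamma$. So
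$w_s\in(c_s+\Gamma)^{n_0}$. The $d^m$ cosets $c_s+\Gamma$ are distinct, because
$j$ is injective and $0\leq j(s)\leq\kappa-2$.

{\em Step 2: the initial matrices.} Each row of $\init_{w_s}M$ corresponds to an
edge $a\to b$ with some label $j$. It has entry $1$ in column $b$, entry $-z^j$ in
column $a$, and zeros elsewhere.

The first $n_0-1$ edges form a spanning tree. So their rows are independent over
$\F_q(z)$, and their common kernel is spanned by the vector whose entry at a
variable $a$ is $z^{\mathrm{gain}(a)}$. Here $\mathrm{gain}(a)$ is the gain of the
tree path from $x$ to $a$. As $\mathrm{gain}(x)=\mathrm{gain}(y)=0$, the last row
takes the value $1-z$ on this vector. Hence $\det(\init_{w_s}M)\neq0$.

At $z=1$, the rows of the tree span all vectors with coordinate sum zero, and
these include the last row. The hypotheses of the Lifting Theorem therefore hold
for every $s$.

{\em Step 3: separability.} Choose an integer $j_0<0$ smaller than every exponent
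of $\varphi$ in $M$. Let $M':=M+T^\gamma\varphi^{j_0}I$, with $\gamma$ an integer
so large that $\init_{w_s}M'=\init_{w_s}M$ for all $s$. By the Lifting Theorem,
$M'x=0$ has a nonzero solution in $\HH_{c_s}^{n_0}$ for each $s$. These $d^m$
solutions have disjoint supports, so they are linearly independent over $\F_q$.

The system $F:=\varphi^{-j_0}M'$ has the same solutions, and it involves only
nonnegative powers of $\varphi$. So it is an additive polynomial system over
$k_0$. Its Jacobian matrix is $T^{\gamma\kappa^{-j_0}}I$, so it is separable.

Each polynomial of $F$ has at most $d+2$ terms. The monomials of $F$ are the
$x_i$, the $\varphi^{-j_0}(x_i)$, and at most one more for each gate of the first
kind. There are thus at most $3n_0$ of them.

{\em Step 4: descent to $K$.} The roots of $F$ are isolated, so their coordinates
are algebraic over $k_0$. The coefficients of $F$ and the coordinates of our
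$d^m$ solutions therefore generate a finite extension $K'$ of $K$ inside $\HH$.
The field $K'$ is complete and discretely valued. Its residue field is $\F_q$,
because that of $\HH$ is. Hence $K'\cong\F_q((T))$ as an $\F_q$-algebra
\cite[Ch.~II, \S4]{serre}.

This isomorphism turns $F$ into a separable additive system over $K$, with at
least $q^{d^m}$ roots in $K^{n_0}$. Adding the equations $x_i=0$ for
$n_0<i\leq n$ gives the first assertion.

For the second assertion, take the largest $m$ with $4m16^m\leq n$, and put
$d:=4^m$. Then $m=(\frac14-o(1))\log_2n$, so
$d^m=2^{2m^2}=n^{(1/8-o(1))\log_2n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phase}]
Let $F$ be a system from Main Theorem \ref{main:local}, and order the terms of each
of its polynomials. Let $S$ range over the coordinate functions and the nonempty
partial sums of these polynomials. Each $S$ is a nonzero additive polynomial.

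Put $a:=(T^{-N_1},\ldots,T^{-N_n})$, with $0\ll N_1\ll\cdots\ll N_n$. Then each
$S(a)$ has a single dominant term, of arbitrarily negative valuation. So we may
assume that $v(S(a))<v(S(x))$ for every $S$ and every root $x\in K^n$ of $F$. The
system $F-F(a)$ has the nondegenerate roots $a+x$, all of phase $1$, and at most
one more monomial than $F$. This proves (1).

For (2), consider an equation $t_1+\cdots+t_r+\text{const}=0$ of $F-F(a)$ with
$r\geq3$. Introduce new variables $y_2,\ldots,y_{r-1}$, and replace the equation by
\[ y_2=t_1+t_2,\qquad y_i=y_{i-1}+t_i\ \ (2<i<r),\qquad
y_{r-1}+t_r+\text{const}=0. \]
This preserves the roots and their nondegeneracy. At the root $a+x$, each new
variable has the value $S(a)+S(x)$ for some $S$. Its leading coefficient is
independent of $x$, so rescaling the variable makes that coefficient $1$.

We have multiplied the number of variables by at most $d+1$. With $d:=2^m$, we
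obtain $q^{2^{m^2}}$ roots using at most $8m16^m$ variables. Now take $m$ as large
as possible, and pad with equations $x_i=1$.
\end{proof}

\subsection{Global Fields and the Upper Bound}
\begin{proof}[Proof of Main Theorem \ref{main:global}]
Let $V\subset\F_q[T^{q^{ne}}]$ be an $\F_q$-subspace of dimension $ne-1$. By
\cite{ore}, its vanishing polynomial has the form
\[ P(x):=\prod_{\alpha\in V}(x-\alpha)=\sum_{j=0}^{ne-1}c_jx^{q^j},\qquad
c_j\in\F_q[T^{q^{ne}}], \]
and $c_0\neq0$ since the roots are simple. For $i\in[0..n-1]$, put
$P_i(x):=\sum_{j=0}^{e-1}c_{ie+j}^{1/q^{ie}}x^{q^j}$. These polynomials have
coefficients in $\F_q[T]$, and $P=\sum_iP_i^{q^{ie}}$. Consider the system
\[ y_i-P_i(x)=0\quad(1\leq i\leq n-1),\qquad
P_0(x)+\sum_{i=1}^{n-1}y_i^{q^{ie}}=0. \]
It has at most $e+2(n-1)$ monomials and Jacobian determinant $\pm c_0$. Its roots
are the points $(\alpha,P_1(\alpha),\ldots,P_{n-1}(\alpha))$ with $\alpha\in V$.
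For the last assertion, take $e=2n$.
\end{proof}

The remaining proof is the usual growth argument for eliminating variables from
linear difference equations, followed by Poonen's theorem.

\begin{proof}[Proof of Main Theorem \ref{main:upper}]
Let $V\subset K^n$ be the set of roots. Write the nonlinear monomials as
$\xi_1^{q^{j_1}},\ldots,\xi_k^{q^{j_k}}$, where each $j_l\geq1$ and each $\xi_l$ is
one of the coordinates, viewed as a function on $V$. By separability, every
coordinate on $V$ is a $K$-linear combination of these monomials. So
$(\xi_1,\ldots,\xi_k)$ is injective on $V$, and there are $b_{li}\in K$ with
\begin{equation}
\label{eq:shift}
\xi_l^{q^a}=\sum_{i=1}^kb_{li}^{q^a}\,\xi_i^{q^{a+j_i}}\qquad
\text{for all }a\geq0.
\end{equation}

Let $A_D$ be the set of sums of at most $D$ of the numbers $j_i$, with repetition
allowed. Then $A_0=\{0\}$ and $|A_D|\leq(D+1)^k$. There is a $D<4k^3$ with
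$|A_{D+1}|<(1+\frac1k)|A_D|$. Indeed, otherwise
$2^{4k^2}\leq(1+\frac1k)^{4k^3}\leq(4k^3+1)^k$, which is false for every $k\geq1$.

Apply (\ref{eq:shift}) by downward induction on $a\in A_D$. It shows that every
$\xi_l^{q^a}$ with $a\in A_D$ lies in the $K$-span of the functions
$\xi_i^{q^{a'}}$ with $a'\in A_{D+1}\setminus A_D$. This span has dimension at most
$k(|A_{D+1}|-|A_D|)<|A_D|$.

So, for each $l$, the functions $\xi_l^{q^a}$ with $a\in A_D$ are linearly
dependent. Thus $\xi_l(V)$ consists of roots of a nonzero polynomial with at most
$|A_D|\leq(4k^3)^k$ terms. A nonzero polynomial with $t$ terms has at most
$q^{t-1}$ roots in $K$ \cite[Theorem 1]{poonen}. Hence
$|V|\leq\prod_l|\xi_l(V)|\leq q^{k(4k^3)^k}$.
\end{proof}

\end{document}
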